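\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\TD}{\mathbb{T}_{\Delta}}
\newcommand{\fpras}{\mathsf{FPRAS}}
\newcommand{\fptas}{\mathsf{FPTAS}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\nb}{\mathbf{n}}
\newcommand{\mb}{\mathbf{m}}
\newcommand{\hb}{\mathbf{h}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\MC}{\mathrm{MaxCut}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{A First Moment Proof of Inapproximability for the\\ Antiferromagnetic Ising and Hard-Core Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Results of Sly (2010), of Galanis, \v{S}tefankovi\v{c}, and Vigoda (2012), and of Sly and Sun (2012) show that, unless $NP=RP$, the partition function of an antiferromagnetic 2-spin system has no $\fpras$ on graphs of maximum degree $\Delta$ when the parameters lie in the non-uniqueness region of the infinite $\Delta$-regular tree. The known proofs rest on a precise description of the Gibbs distribution of a random bipartite graph, obtained either by a second moment analysis or by interpolation and local weak convergence.

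We give a short, self-contained proof for the whole non-uniqueness region, which also rules out approximation within an exponential factor. It uses a single first moment, whose maximizers need not be found. The gadget is the bipartite double cover of a random graph, and we only show that its terminals are unbalanced with probability that is not exponentially small. This suffices once the gadgets are joined by long, randomly placed paths, a device recently used for colorings by Galanis, Guo, He, \v{S}tefankovi\v{c}, and Vigoda.
\end{abstract}

\section{Introduction}

The complexity of approximate counting in the hard-core model changes at the point where the model on the infinite regular tree has a phase transition. The hardness half of this statement, and of its analogue for the Ising model, has so far required a long proof. The purpose of this paper is to give a short one.

A 2-spin system has edge activities $B_1,B_2\geq 0$ and a vertex activity $\lambda>0$. On a graph $G=(V,E)$, the weight of a configuration $\sigma:V\to\{0,1\}$ and the partition function are
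\[
w_G(\sigma)=\prod_{v\in V}\lambda^{\sigma(v)}\prod_{uv\in E}A_{\sigma(u)\sigma(v)},\qquad
Z_G=\sum_\sigma w_G(\sigma),\qquad\text{where }
\begin{pmatrix}A_{00}&A_{01}\\A_{10}&A_{11}\end{pmatrix}=\begin{pmatrix}B_2&1\\1&B_1\end{pmatrix}.
\]
The system is \emph{antiferromagnetic} if $B_1B_2<1$. The two main examples are the hard-core model ($B_1=0$, $B_2=1$) and the antiferromagnetic Ising model ($0<B_1=B_2=B<1$), which has no external field when $\lambda=1$. If $B_1=B_2=0$, then $Z_G$ is a sum over proper 2-colorings and is easy to compute. Otherwise, after exchanging the spins if necessary, we may assume $B_2>0$.

Let $\TD$ be the infinite $\Delta$-regular tree. The parameters are in the \emph{uniqueness region} of $\TD$ if the effect on the root of fixing the spins at depth $\ell$ tends to zero as $\ell\to\infty$, and in the \emph{non-uniqueness region} otherwise. For the hard-core model, non-uniqueness means $\lambda>(\Delta-1)^{\Delta-1}/(\Delta-2)^\Delta$ \cite{Kelly}. For the Ising model without external field, it means $B<(\Delta-2)/\Delta$. Below the hard-core threshold, Weitz \cite{Weitz} gave an $\fptas$ for graphs of maximum degree $\Delta$, and his algorithm was extended to other antiferromagnetic systems in \cite{SST,LLY}. We give a new proof of the complementary result.

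\begin{theorem}\label{thm:main}
Let $\Delta\geq3$, and let $B_1\geq 0$ and $B_2,\lambda>0$ satisfy $B_1B_2<1$ and lie in the non-uniqueness region of $\TD$. There is $c>0$ such that, unless $NP=RP$, no randomized polynomial-time algorithm approximates $Z_G$ within a factor $e^{c|V(G)|}$, with probability at least $3/4$, on simple graphs $G$ of maximum degree at most $\Delta$. In particular, there is no $\fpras$.
\end{theorem}

Theorem~\ref{thm:main} contains the three hardness theorems of Galanis, \v{S}tefankovi\v{c}, and Vigoda \cite[Theorems 1--3]{GSV12}. These treat the hard-core model, the Ising model without external field, and antiferromagnetic systems with $\sqrt{B_1B_2}\geq\frac{\sqrt{\Delta-1}-1}{\sqrt{\Delta-1}+1}$. In the generality above the theorem is due to Sly and Sun \cite{SS}. They also obtain $\Delta$-regular instances, which our construction does not. Apart from textbook facts, the only outside result we use is the hardness of approximating \textsc{Max-Cut} on cubic graphs.

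\subsection{Earlier Proofs}

Random bipartite graphs were introduced as gadgets by Dyer, Frieze, and Jerrum \cite{DFJ}. Sly \cite{Sly} reached the threshold by constructing a gadget with two phases of comparable probability, such that in each phase the spins of the terminals are nearly independent with known marginals. These properties have been established in three ways.

The first, in \cite{Sly,GGSVY,GSV12}, builds on \cite{MWW}. It optimizes the second moment directly, computes both moments asymptotically, and applies small subgraph conditioning. The second, due to Sly and Sun \cite{SS}, finds the free energy by interpolation \cite{DMS} and derives the local weak limit of each phase by the methods of \cite{MMS}. The third, in \cite{GSV15}, handles the optimization by induced matrix norms, but retains the moment asymptotics and small subgraph conditioning.

We do not prove Sly's properties, and so we need none of these analyses. We do borrow from them. Gadgets of constant size, the reduction from cubic \textsc{Max-Cut}, and the use of a double cover for symmetry come from \cite{SS}. The norm $\ell_{\Delta/(\Delta-1)}\to\ell_\Delta$, its multiplicativity under tensor products, and the link between its maximizers and stable fixed points of the tree recursion come from \cite{GSV15}.

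\subsection{Recent Results on Colorings}

The work closest to ours is by Galanis, Guo, He, \v{S}tefankovi\v{c}, and Vigoda \cite{GGHSV}, on colorings and Potts models with $q\geq3$ colors. They take the terminals to be degree-one vertices of a random graph, select a realization by comparing first moments, and join the gadgets by long paths with random endpoints, so that only the color frequencies at the terminals matter. All three ideas are used here.

In their setting, permuting the colors shows that the phases have equal weight and that a path favors no color at its ends. The hard-core model has no such symmetry. We obtain symmetry from the graph instead, by taking the first moment over double covers; the equality case of Minkowski's inequality then excludes balanced maximizers (Lemma~\ref{lem:pair}). An exchange argument passes the imbalance to the terminals (Lemma~\ref{lem:leaves}), and a mixture of odd and even paths cancels the unwanted interactions (Lemma~\ref{lem:meanfield}). Finally, we show that a one-sided estimate on the gadget is enough (Lemma~\ref{lem:choose}), so the phases never have to be identified.

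\section{Proof Outline}\label{sec:outline}

From now on $\Delta,B_1,B_2,\lambda$ are as in Theorem~\ref{thm:main}. Constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ depend on these four parameters only.

A long path acts as a fixed external field $\phi$ on its two ends, together with a weak coupling whose sign is given by the parity of its length.

\begin{lemma}\label{lem:path}
There are $\kappa>0$, $\theta\in(0,1)$, a positive function $\phi$ on $\{0,1\}$, and a non-constant function $\chi$ on $\{0,1\}$ with the following property. The total weight of a path with $\ell\geq 1$ edges whose ends have spins $s,t$, omitting the vertex activities of the ends, is
\[
\kappa^\ell\,\phi(s)\phi(t)\,\big(1+(-\theta)^\ell\chi(s)\chi(t)\big).
\]
\end{lemma}

A \emph{gadget} is a simple graph $\Gamma$ of maximum degree at most $\Delta$ with $m$ disjoint ordered pairs $(v',v'')$ of degree-one vertices, called \emph{terminals}, where $3$ divides $m$. Every terminal will receive one path, so we include the field $\phi$ in the distribution of the gadget. Let
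\[
\mu_\Gamma(\sigma)=\frac{1}{Z^\phi_\Gamma}\,w_\Gamma(\sigma)\prod_{\text{terminals }u}\phi(\sigma(u)),
\qquad
z(\sigma)=\frac1m\sum_{(v',v'')}\big(\sigma(v')-\sigma(v'')\big)\in[-1,1],
\]
where $Z^\phi_\Gamma$ is the normalizing factor. The gadget is \emph{symmetric} if $z$ and $-z$ have the same law under $\mu_\Gamma$. The next lemma is all that we need to know about random graphs.

\begin{lemma}\label{lem:gadget}
There are $a_0>0$ and a sequence of symmetric gadgets with $m\to\infty$ such that $\mu_\Gamma(z\geq a_0)=e^{-o(m)}$.
\end{lemma}

For a cubic graph $H$ on $N$ vertices, let
\[
\Opt(H)=\max_{s\in\{\pm1\}^{V(H)}}\Big(-\sum_{xy\in E(H)}s_xs_y\Big)=2\,\MC(H)-\frac{3N}{2}.
\]
Replacing the vertices of $H$ by gadgets and its edges by bundles of paths gives the following reduction.

\begin{lemma}\label{lem:reduction}
There is $a>0$ such that for every $\eta\in(0,1)$ there are constants $C,J,K>0$ and a randomized polynomial-time algorithm as follows. Given a cubic graph $H$ on $N$ vertices, it outputs a simple graph $\widehat H$ with $CN$ vertices and maximum degree at most $\Delta$ such that, with probability at least $9/10$,
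\[
\log Z_{\widehat H}=N\log K+J\big(a^2\,\Opt(H)+O(\eta N)\big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There is $\gamma>0$ such that it is NP-hard to estimate $\MC(H)$ within additive error $\gamma N$ on cubic graphs with $N$ vertices \cite{AK,BK}. Apply Lemma~\ref{lem:reduction} and put $c=\eta J/C$. An approximation of $Z_{\widehat H}$ within a factor $e^{cCN}$ gives $\MC(H)$ within additive error $O(\eta N/a^2)$, with overall probability at least $\frac9{10}\cdot\frac34>\frac23$. The error is below $\gamma N$ if $\eta$ is a small enough constant. The numbers $a,J,\log K$ do not depend on $H$ and are needed only to constant precision, so they can be built into the algorithm. Hence $NP\subseteq BPP$, which implies $NP=RP$ \cite{Ko}.
\end{proof}

In Section~\ref{sec:tree} we turn non-uniqueness into an inequality for $2\times2$ matrices. Section~\ref{sec:moment} applies it to the first moment and proves Lemma~\ref{lem:gadget}. Section~\ref{sec:NP} proves Lemma~\ref{lem:reduction}. The proofs of two standard facts, Lemmas~\ref{lem:path} and~\ref{lem:unstable}, are in Section~\ref{sec:remaining}.

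\section{Tree Recursions and a Matrix Inequality}\label{sec:tree}

Let $d=\Delta-1$. The recursion for the odds of spin $1$ at the root of a $d$-ary tree is
\[
f(r)=\lambda\Big(\frac{B_1r+1}{r+B_2}\Big)^{d}.
\]
Since $B_1B_2<1$, the function $f$ is decreasing and has a unique positive fixed point $r^*$. Non-uniqueness enters the proof only through the following well-known fact (see, e.g., \cite{SST,LLY}).

\begin{lemma}\label{lem:unstable}
In the non-uniqueness region, $f'(r^*)<-1$.
\end{lemma}

Let $p=\Delta/d$, the H\"older conjugate of $\Delta$. A \emph{unit} vector or matrix is one with non-negative entries whose $p$-th powers sum to $1$. Norms of matrices are taken entrywise. Define
\[
M_{st}=\lambda^{(s+t)/\Delta}A_{st},\qquad \rho=\max\{x^{\top}My:\ x,y\text{ unit vectors}\}.
\]
The matrix $M$ is symmetric and invertible. By duality, $\norm{My}_\Delta\leq\rho\norm{y}_p$ for all non-negative $y$.

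\begin{lemma}\label{lem:vector}
Every unit vector $x$ satisfies $x^\top Mx<\rho$.
\end{lemma}

\begin{proof}
Suppose $x^\top Mx=\rho$. Then H\"older's inequality is tight in $x^\top Mx\leq\norm{Mx}_\Delta\leq\rho$, so $(Mx)_s=\rho x_s^{1/d}$ for $s=0,1$. As $M_{01}>0$, both entries of $x$ are positive. Put $r=\lambda^{1/\Delta}x_1/x_0$. Dividing the two equations gives $r=f(r)$, so $r=r^*$.

Let $(S,T)$ have the law $x_sM_{st}x_t/\rho$, which is proportional to $r^{s+t}A_{st}$. Both marginals are $(x_0^p,x_1^p)$, and the correlation coefficient of $S$ and $T$ is
\[
\frac{(B_1B_2-1)\,r}{(r+B_2)(B_1r+1)}=\frac{f'(r^*)}{d}.
\]
Let $\zeta(s)=(s-\E S)/\sqrt{\mathrm{Var}\,S}$ and, for small $\varepsilon>0$, let $x^\pm_s=x_s(1\pm\varepsilon\zeta(s))$. Then
\[
(x^+)^\top Mx^-=\rho\Big(1-\varepsilon^2\,\frac{f'(r^*)}{d}\Big),\qquad
\norm{x^\pm}_p=\Big(\E\big[(1\pm\varepsilon\zeta(S))^p\big]\Big)^{1/p}=1+\frac{\varepsilon^2}{2d}+O(\varepsilon^3).
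\]
By Lemma~\ref{lem:unstable}, $(x^+)^\top Mx^->\rho\norm{x^+}_p\norm{x^-}_p$ for small $\varepsilon$. This contradicts the definition of $\rho$.
\end{proof}

The first moment will be governed by the following quadratic form on $2\times2$ matrices:
\begin{equation}\label{eq:Q}
Q(X)=\tr(XMXM)=\sum_{s,t,s',t'}X_{st}\,M_{st'}M_{ts'}\,X_{s't'}.
\end{equation}

\begin{lemma}\label{lem:pair}
Some unit matrix $X$ has $Q(X)=\rho^2$. Every unit matrix with $X_{01}=X_{10}$ has $Q(X)<\rho^2$.
\end{lemma}

\begin{proof}
For unit vectors $x,y$, the matrix $xy^\top$ is a unit matrix and $Q(xy^\top)=(x^\top My)^2$. This proves the first claim.

For the second, let $Y=XM$ and $v_s=(Y_{s0}^p,Y_{s1}^p)$. We apply H\"older's inequality, the bound $\norm{My}_\Delta\leq\rho\norm{y}_p$ to the columns of $Y$, Minkowski's inequality, and the same bound to the rows of $X$. Since $pd=\Delta$, this gives
\[
Q(X)\leq\norm{MY}_\Delta\leq\rho\,\norm{v_0+v_1}_d^{1/p}\leq\rho\big(\norm{v_0}_d+\norm{v_1}_d\big)^{1/p}\leq\rho^2\norm{X}_p=\rho^2 .
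\]
Suppose that equality holds throughout. As $d>1$, the vectors $v_0,v_1$ are linearly dependent. Hence $Y$ has rank one, and so does $X=YM^{-1}$. Being symmetric, $X$ equals $xx^\top$ for a unit vector $x$. Then $Q(X)=(x^\top Mx)^2<\rho^2$ by Lemma~\ref{lem:vector}, a contradiction.
\end{proof}

\section{First Moment Analysis}\label{sec:moment}

In this section we prove Lemma~\ref{lem:gadget}. Let $n$ be large and even, and put
\[
m=6\lfloor n/\log\log n\rfloor,\qquad h=\Delta n+m.
\]
The choice of $m$ ensures that $n/\sqrt{\log n}=o(m)$ and $m=o(n)$.

Take $n$ \emph{inner} vertices with $\Delta$ half-edges each and $m$ \emph{leaves} with one half-edge each. A uniformly random perfect matching of the $h$ half-edges gives a multigraph $G$. Its \emph{double cover} $\widetilde G$ has two vertices $v',v''$ for each vertex $v$, and two edges $u'v''$, $u''v'$ for each edge $uv$. (A loop at $v$ gives two copies of $v'v''$.) The terminal pairs are the pairs $(v',v'')$ with $v$ a leaf. Exchanging every $v'$ with $v''$ is an automorphism that maps $z$ to $-z$. Thus $\widetilde G$ is a symmetric gadget, except that it may have parallel edges.

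\subsection{The First Moment}

We view a configuration $\sigma$ of $\widetilde G$ as giving each vertex $v$ of $G$ the \emph{type} $\sigma(v')\sigma(v'')\in\Sc=\{00,01,10,11\}$. Spread the activity of each inner vertex evenly over its edges. The weight of $\sigma$, including the field $\phi$, is then the product of
\begin{itemize}
\item a factor $M_{st'}M_{ts'}$ for each edge of $G$ whose ends have types $st$ and $s't'$, and
\item a factor $\psi_{st}=\lambda^{(s+t)(1-1/\Delta)}\phi(s)\phi(t)$ for each leaf of type $st$.
\end{itemize}
Note that $\psi$ is positive and $\psi_{01}=\psi_{10}$.

Let $Z^{\nb,\mb}$ be the total weight of the configurations with $n_i$ inner vertices and $m_i$ leaves of type $i$, for each $i\in\Sc$. These configurations have $z=(m_{10}-m_{01})/m$, and their half-edges have type counts $\hb=\Delta\nb+\mb$. Once the half-edges have been given types, the expected product of the edge factors depends only on $\hb$; call it $W(\hb)$. Using multinomial coefficients, and writing $\psi^{\mb}=\prod_i\psi_i^{m_i}$ with $0^0=1$, we have
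\begin{equation}\label{eq:first}
\E\big[Z^{\nb,\mb}\big]=\binom{n}{\nb}\binom{m}{\mb}\,\psi^{\mb}\,W(\hb).
\end{equation}
We will not compute $W$. All that we need is the identity
\begin{equation}\label{eq:gen}
\sum_{\hb}\binom{h}{\hb}X^{\hb}\,W(\hb)=Q(X)^{h/2},
\end{equation}
valid for every $2\times 2$ matrix $X$. To prove it, fix the matching and sum over all assignments of types to half-edges, with an extra weight $X_i$ for each half-edge of type $i$. By \eqref{eq:Q}, each edge contributes a factor $Q(X)$. Averaging over the matching gives \eqref{eq:gen}.

\subsection{The Maximum is Unbalanced}

The first moment \eqref{eq:first} is invariant under exchanging the types $01$ and $10$. Hence it has a maximizer $(\nb^*,\mb^*)$ with $n^*_{10}\geq n^*_{01}$, which we now fix.

\begin{lemma}\label{lem:inner}
There is $c_0>0$ such that $n^*_{10}-n^*_{01}\geq c_0n$ for all large $n$.
\end{lemma}

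\begin{proof}
For any $\nb,\mb$, let $\beta=\hb/h$ and let $X_\beta$ be the unit matrix with entries $\beta_i^{1/p}$. Let $\Ent$ denote entropy. Since $m=o(n)$, we have $\nb/n=\beta+o(1)$ and, uniformly in $\nb,\mb$,
\[
\binom n\nb=e^{n\Ent(\beta)+o(n)},\qquad
\binom m\mb\psi^\mb=e^{o(n)},\qquad
\binom h\hb X_\beta^\hb=e^{(1-1/p)h\Ent(\beta)+o(n)}=e^{n\Ent(\beta)+o(n)}.
\]
So \eqref{eq:first} and \eqref{eq:gen} give
\begin{equation}\label{eq:compare}
\E\big[Z^{\nb,\mb}\big]=e^{o(n)}\binom h\hb X_\beta^\hb\,W(\hb)\leq e^{o(n)}\,Q(X_\beta)^{h/2}.
\end{equation}

For a lower bound on the maximum, apply \eqref{eq:gen} to a unit matrix $X$ with $Q(X)=\rho^2$. Some term, indexed by $\hb$ say, is at least $\rho^h/(h+1)^4$. Replacing $X$ by $X_\beta$ does not decrease this term, because $\beta=\hb/h$ maximizes $\pi^{\hb}$ over probability vectors $\pi$. Moreover $\hb$ can be written as $\Delta\nb+\mb$, since $\sum_i\lfloor h_i/\Delta\rfloor\geq n$ once $m\geq4\Delta$. The equality in \eqref{eq:compare} now shows that $\E[Z^{\nb^*,\mb^*}]\geq e^{-o(n)}\rho^h$.

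By the inequality in \eqref{eq:compare}, the vector $\beta$ of the maximizer therefore has $Q(X_\beta)\geq\rho^2-o(1)$. By Lemma~\ref{lem:pair} and compactness, $|\beta_{10}-\beta_{01}|$ is bounded away from $0$. The lemma follows from $\nb^*/n=\beta+o(1)$.
\end{proof}

\begin{lemma}\label{lem:leaves}
There is $a_0>0$ such that $m^*_{10}-m^*_{01}\geq a_0m$ for all large $n$.
\end{lemma}

\begin{proof}
Let $i\neq10$ be a type with $m^*_i\geq\Delta$. Change one inner vertex from type $10$ to type $i$, and $\Delta$ leaves from type $i$ to type $10$. This does not alter $\hb$, so it multiplies \eqref{eq:first} by at least
\[
\frac{n^*_{10}}{n^*_i+1}\left(\frac{m^*_i-\Delta}{m^*_{10}+\Delta}\cdot\frac{\psi_{10}}{\psi_i}\right)^{\Delta}.
\]
By maximality this factor is at most $1$. Thus
\[
m^*_i-\Delta\leq\frac{\psi_i}{\psi_{10}}\Big(\frac{n^*_i+1}{n^*_{10}}\Big)^{1/\Delta}(m^*_{10}+\Delta),
\]
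which also holds trivially when $m^*_i<\Delta$. Since $n^*_{10}\geq c_0n$, summing over $i\neq10$ gives $m^*_{10}=\Omega(m)$. For $i=01$ we have $\psi_i=\psi_{10}$ and $(n^*_i+1)/n^*_{10}\leq1-c_0/2$. Hence $m^*_{01}\leq(1-c_0/2)^{1/\Delta}m^*_{10}+2\Delta$, and the lemma follows.
\end{proof}

\subsection{Selecting a Simple Graph}

\begin{proof}[Proof of Lemma~\ref{lem:gadget}]
Generate $G$ by repeatedly matching the first free half-edge to a uniformly random free one. At each step, at most $\Delta^2$ choices create a loop or repeat an edge. Except in the last $\sqrt n$ steps, such a choice has probability $O(n^{-1/2})$. Call $G$ \emph{bad} if such choices are made in more than $2n/\sqrt{\log n}$ steps. A union bound over sets of steps shows that $G$ is bad with probability at most
\[
2^h\,O(n^{-1/2})^{n/\sqrt{\log n}}=e^{-\Omega(n\sqrt{\log n})}.
\]

Write $Z=Z^\phi_{\widetilde G}$ and $Z^*=Z^{\nb^*,\mb^*}$. There are polynomially many pairs $(\nb,\mb)$, so $\E[Z^*]\geq n^{-O(1)}\E[Z]$. For every $G$ we have $e^{-O(n)}\leq Z\leq e^{O(n)}$, where the lower bound comes from the all-zero configuration. Hence bad graphs contribute at most half of $\E[Z^*]$. It follows that some $G$ which is not bad has $Z^*\geq n^{-O(1)}Z$. For this $G$, Lemma~\ref{lem:leaves} gives $\mu_{\widetilde G}(z\geq a_0)\geq n^{-O(1)}$.

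Obtain $\Gamma$ from $\widetilde G$ by keeping one edge from each class of parallel edges. This preserves the symmetry and deletes $o(m)$ edges. Deleting a duplicate edge leaves zero weights at zero and changes every other weight by a bounded factor. Therefore $\mu_\Gamma(z\geq a_0)\geq n^{-O(1)}e^{-o(m)}=e^{-o(m)}$.
\end{proof}

\section{NP-Hardness Results}\label{sec:NP}

In this section we prove Lemma~\ref{lem:reduction}. Lemma~\ref{lem:gadget} does not say which values of $z$ are typical. This does no harm, because a weak coupling is sensitive only to the largest value of $z$ that is not exponentially unlikely.

\begin{lemma}\label{lem:choose}
There is $a\in(0,1]$ with the following property. For every $\eta\in(0,1)$ and every sufficiently small $\delta>0$, there are symmetric gadgets with arbitrarily large $m$ such that
\begin{equation}\label{eq:choose}
\mu_\Gamma\big(|z-a|\leq\eta\big)\geq e^{-\eta\delta m},\qquad \mu_\Gamma\big(|z|>a+\eta\big)\leq e^{-\delta m}.
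\end{equation}
\end{lemma}

\begin{proof}
Along the sequence in Lemma~\ref{lem:gadget}, let
\[
a=\sup\Big\{b\in\mathbb{R}:\ \limsup\frac1m\log\mu_\Gamma(z\geq b)=0\Big\}\in[a_0,1].
\]
By this definition and symmetry, there is $\delta_0>0$ such that $\mu_\Gamma(|z|>a+\eta)\leq e^{-\delta_0m}$ for all large $m$. Along a subsequence, $\mu_\Gamma(z\geq a-\eta)=e^{-o(m)}$. Subtracting, $\mu_\Gamma(|z-a|\leq\eta)=e^{-o(m)}$ along that subsequence. Any $\delta\leq\delta_0$ will do.
\end{proof}

\subsection{The Construction}

Fix $\eta\in(0,1)$. For an odd integer $L\geq3$, put
\[
\delta=\big(\chi(1)-\chi(0)\big)^2\,\frac{\theta^{L+1}}{1+\theta}>0.
\]
Take $L$ so large that $\delta\leq\eta$, that $\theta^L\max\chi^2\leq1/2$, and that Lemma~\ref{lem:choose} applies. Then fix a symmetric gadget $\Gamma$ satisfying \eqref{eq:choose} with $k:=m/3\geq\delta^{-2}$. Let $k_1=\lfloor\theta k/(1+\theta)\rfloor$ and $k_2=k-k_1$. None of these choices depends on $H$.

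Two terminal pairs $(u',u'')$ and $(v',v'')$ can be linked in two ways, using paths with new interior vertices.
\begin{itemize}
\item A \emph{straight link} joins $u'$ to $v'$ and $u''$ to $v''$ by paths of length $L$.
\item A \emph{crossed link} joins $u'$ to $v''$ and $u''$ to $v'$ by paths of length $L+1$.
\end{itemize}
Given a cubic graph $H$ on $N\geq4$ vertices, take a copy $\Gamma_x$ of $\Gamma$ for each vertex $x$. Independently for each $x$, put the terminal pairs of $\Gamma_x$ in uniformly random order. Cut the list into three blocks of size $k$, one for each edge at $x$. For each edge $xy$ and each $j\leq k$, link the $j$-th pairs of the two blocks assigned to $xy$. The link is straight if $j\leq k_1$ and crossed otherwise.

The resulting graph $\widehat H$ is simple and has maximum degree at most $\Delta$. It has $CN$ vertices for a constant $C$.

Let $\langle\cdot\rangle$ denote expectation over independent configurations with law $\mu_\Gamma$ on the copies $\Gamma_x$, and let $z_x$ be the value of $z$ on $\Gamma_x$. Every terminal is the end of exactly one path, so Lemma~\ref{lem:path} gives
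\begin{equation}\label{eq:ZH}
Z_{\widehat H}=K^N\big\langle e^{F}\big\rangle,\qquad
F=\sum_{\text{paths}}\log\big(1+(-\theta)^\ell\chi(s)\chi(t)\big).
\end{equation}
Here $\ell$ is the length of the path, $s,t$ are the spins of its ends, and $K=Z^\phi_\Gamma\,\kappa^{3(k_1L+k_2(L+1))}$. We compare $F$ with
\[
F_0=-\delta k\sum_{xy\in E(H)}z_xz_y .
\]

\begin{lemma}\label{lem:meanfield}
With probability at least $19/20$ over the orderings, $\log\langle e^F\rangle=\log\langle e^{F_0}\rangle+O(\delta^2kN)$.
\end{lemma}

\begin{lemma}\label{lem:cut}
It holds that $\log\langle e^{F_0}\rangle=\delta k\big(a^2\,\Opt(H)+O(\eta N)\big)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Combine \eqref{eq:ZH} with Lemmas~\ref{lem:meanfield} and~\ref{lem:cut}, using $\delta\leq\eta$, and put $J=\delta k$. The slack between $19/20$ and $9/10$ covers the error in generating the orderings from random bits.
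\end{proof}

\subsection{Estimating the Partition Function}

\begin{proof}[Proof of Lemma~\ref{lem:meanfield}]
Fix the configurations on the gadgets, and let $\E$ denote expectation over the orderings. Let $\chi'_x$ and $\chi''_x$ be the averages of $\chi$ over the first and the second terminals of $\Gamma_x$, so that $\chi'_x-\chi''_x=(\chi(1)-\chi(0))z_x$. Each path contributes $(-\theta)^\ell\chi(s)\chi(t)+O(\delta^2)$ to $F$. The two pairs in a link are independent and uniformly distributed in their gadgets. Hence the links for an edge $xy$ contribute
\[
-k_1\theta^L\big(\chi'_x\chi'_y+\chi''_x\chi''_y\big)+k_2\theta^{L+1}\big(\chi'_x\chi''_y+\chi''_x\chi'_y\big)+O(\delta^2k)
\]
to $\E[F]$. Both $k_1\theta^L$ and $k_2\theta^{L+1}$ equal $k\theta^{L+1}/(1+\theta)+O(\delta)$, so this expression is $-\delta kz_xz_y+O(\delta^2k)$. Thus $\E[F]=F_0+O(\delta^2kN)$.

A transposition in one ordering changes $F$ by $O(\delta)$. We use the usual martingale argument for permutations \cite{Maurey}, revealing the $mN$ entries of the orderings one at a time. For any two values of the next entry, the possible completions are paired by a transposition. So the Doob martingale of $F$ has increments $O(\delta)$, and Hoeffding's lemma gives $\E[e^{\pm(F-\E[F])}]\leq e^{O(\delta^2mN)}$. Therefore, uniformly in the configurations,
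\begin{equation}\label{eq:mgf}
\E\big[e^{\pm(F-F_0)}\big]\leq e^{O(\delta^2kN)}.
\end{equation}

The ratio $R=\langle e^F\rangle/\langle e^{F_0}\rangle$ is the average of $e^{F-F_0}$ under a probability distribution that does not depend on the orderings. By Jensen's inequality, $1/R$ is at most the average of $e^{F_0-F}$ under the same distribution. So \eqref{eq:mgf} bounds both $\E[R]$ and $\E[1/R]$ by $e^{O(\delta^2kN)}$. By Markov's inequality, $|\log R|\leq O(\delta^2kN)+N$ except with probability $2e^{-N}<1/20$. Finally, $N\leq\delta^2kN$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
For the lower bound, let $s\in\{\pm1\}^{V(H)}$ attain $\Opt(H)$. By \eqref{eq:choose} and symmetry, the event that $|z_x-as_x|\leq\eta$ for all $x$ has probability at least $e^{-3\eta\delta kN}$. On this event $F_0\geq\delta k(a^2\,\Opt(H)-O(\eta N))$.

For the upper bound, let $\bar z_x$ be the point of $[-a,a]$ nearest to $z_x$. A multilinear function on a cube is maximized at a corner, so $-\sum_{xy}\bar z_x\bar z_y\leq a^2\,\Opt(H)$. Since $H$ is cubic and $|z_x|\leq1$,
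\[
F_0\leq\delta ka^2\,\Opt(H)+\delta m\sum_x|z_x-\bar z_x|.
\]
The terms of the last sum are independent and at most $1$. By \eqref{eq:choose},
\[
\big\langle e^{\delta m|z_x-\bar z_x|}\big\rangle\leq e^{\eta\delta m}+e^{\delta m}e^{-\delta m}\leq2e^{\eta\delta m}=e^{O(\eta\delta k)},
\]
where the last step uses $\eta\delta k\geq\delta^2k\geq1$. Multiplying over $x$ completes the proof.
\end{proof}

\section{Remaining Proofs}\label{sec:remaining}

\begin{proof}[Proof of Lemma~\ref{lem:path}]
Let $D=\mathrm{diag}(1,\sqrt\lambda)$ and $P=DAD$. The weight of the path is the $(s,t)$ entry of $D^{-1}P^\ell D^{-1}$. The symmetric matrix $P$ has positive trace and negative determinant. Its eigenvalues are therefore $\kappa$ and $-\theta\kappa$, with $\kappa>0$ and $0<\theta<1$. Let $u,v$ be corresponding orthonormal eigenvectors, where $u$ is positive by the Perron--Frobenius theorem. Then $P^\ell=\kappa^\ell(uu^\top+(-\theta)^\ell vv^\top)$. Take $\phi(s)=u_s/D_{ss}$ and $\chi(s)=v_s/u_s$. The function $\chi$ is not constant because $v$ is not a multiple of $u$.
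\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:unstable}]
On the $d$-ary tree of depth $\ell$, monotonicity shows that under any boundary condition the odds at the root lie between the $\ell$-th iterates of $f$ at $0$ and at $\infty$. The map $g=f\circ f$ is increasing and bounded, and $g(0)>0$. If $r^*$ were its only fixed point, both sequences of iterates would tend to $r^*$ and uniqueness would hold. So $g$ has another fixed point $r\in(0,\infty)$, and $f(r)$ is a third one, on the other side of $r^*$. By the mean value theorem, $g'=1$ somewhere on each side of $r^*$.

The Schwarzian derivative $\mathrm{S}g=g'''/g'-\frac32(g''/g')^2$ vanishes for M\"obius maps, is negative for $r\mapsto r^d$, and obeys $\mathrm{S}(g_1\circ g_2)=(\mathrm{S}g_1\circ g_2)(g_2')^2+\mathrm{S}g_2$. Hence $\mathrm{S}g<0$ on $(0,\infty)$. The function $(g')^{-1/2}$ has second derivative $-\frac12(g')^{-1/2}\,\mathrm{S}g$, so it is strictly convex. It equals $1$ on both sides of $r^*$, and is therefore less than $1$ at $r^*$. Thus $f'(r^*)^2=g'(r^*)>1$. Since $f$ is decreasing, $f'(r^*)<-1$.
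\end{proof}

\end{document}
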